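\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Thin ellipses and the double Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abakumov, Domelevo, Petermichl and Poltoratski proved that indicators of bounded open planar sets can be approximate eigenvectors of the double Hilbert transform. We give a proof that uses only Plancherel's theorem, a linear change of variables and the rotational symmetry of the disc. For a diagonal ellipse with semi-axes $1$ and $\varepsilon$, the squared relative error is exactly $\frac8\pi\arctan\varepsilon$. This removes a logarithm from the known rate, and the resulting order is optimal. We also give short proofs of two companion results of the same authors: the dyadic analogue, and the classification of locally finite line arrangements without ordinary points.
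\end{abstract}

\section{Introduction}

This note concerns planar sets whose indicators are almost fixed by the double Hilbert transform. The existence of such sets is the main theorem, Theorem~1, of a recent paper by Abakumov, Domelevo, Petermichl and Poltoratski \cite{ADPP}. Our purpose is to reduce its proof to the measurement of one angle.

We write $\|\cdot\|$ for the norm of $L^2(\R^2)$, $|V|$ for the area of $V$, and $B$ for the open unit disc. The Fourier transform is normalized to be unitary:
\[
\hat f(\xi)=\frac1{2\pi}\int_{\R^2}e^{-i\langle x,\xi\rangle}f(x)\,dx .
\]
The Hilbert transform $\HH_j$ in the variable $x_j$ has the symbol $-i\sign\xi_j$, and the double Hilbert transform is $\bH=\HH_1\HH_2$. Its symbol equals $-1$ on
\[
Q_{1,3}=\{\xi:\ \xi_1\xi_2>0\}
\]
and $1$ almost everywhere else. For $0<|V|<\infty$, the relative error
\[
\delta(V)=\frac{\|\bH\chi_V-\chi_V\|}{\|\chi_V\|}
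\]
therefore satisfies, by Plancherel's theorem,
\begin{equation}\label{planch}
\delta(V)^2=4\,\frac{\int_{Q_{1,3}}|\widehat{\chi_V}|^2}{\int_{\R^2}|\widehat{\chi_V}|^2}.
\end{equation}

For bounded sets the error is never zero \cite[Lemma 1]{ADPP}. Here is a quantitative form of this fact, which we use only to see that our rate is sharp.

\begin{lemma}\label{L1}
If $V\subset B$ is measurable and $|V|=\pi\varepsilon>0$, then $\delta(V)^2\geq\varepsilon/3$.
\end{lemma}

Lower estimates for iterated commutators raise the question whether $\delta(V)$ is bounded below by a positive constant independent of $V$. Theorem~1 of \cite{ADPP} answers it in the negative: $\delta(V_\varepsilon)\to0$ for some family of bounded open sets. We prove this in the following exact form.

\begin{theorem}\label{T1}
For $\varepsilon>0$ consider the bounded open set
\[
V_\varepsilon=\{(x_1,x_2):\ (x_1+x_2)^2+\varepsilon^{-2}(x_1-x_2)^2<2\},
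\]
an ellipse with semi-axes $1$ and $\varepsilon$. Then
\[
\frac{\|\bH\chi_{V_\varepsilon}-\chi_{V_\varepsilon}\|}{\|\chi_{V_\varepsilon}\|}
=\sqrt{\frac8\pi\arctan\varepsilon}\ \longrightarrow\ 0\qquad\text{as }\varepsilon\to0 .
\]
\end{theorem}

The reflection $x_1\mapsto-x_1$ anticommutes with $\bH$, so the reflected ellipses do the same for the eigenvalue $-1$. Next, let $\mathcal P^j_+$ be the Fourier projection onto $\{\xi_j>0\}$. Since $|\widehat{\chi_V}|$ is even, the two quadrants contribute equally to \eqref{planch}, and we recover the corollary drawn in \cite{ADPP}.

\begin{corollary}
We have $\|\mathcal P^1_+\mathcal P^2_+\chi_{V_\varepsilon}\|^2=\frac1\pi(\arctan\varepsilon)\,\|\chi_{V_\varepsilon}\|^2$. Hence, for every $c>0$, the inequality $\|\mathcal P^1_+\mathcal P^2_+\chi_V\|\geq c\|\chi_V\|$ fails for some ellipse $V$.
\end{corollary}

For general real-valued functions in place of indicators, the failure of this inequality was found earlier by \textsc{Volberg}; see the counterexample at the end of \cite{HTV}. For indicators, the only earlier proof that we know is the one in \cite{ADPP}. It computes the Fourier transform of a truncated diagonal strip and estimates the resulting double integral in three separate ranges, obtaining $\delta\lesssim\sqrt{\varepsilon|\log\varepsilon|}$.

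We keep from \cite{ADPP} the idea of a thin set along the diagonal. The simplification is to hold one function fixed and let the region of integration in \eqref{planch} shrink. No Fourier transform then has to be computed, and no integral has to be estimated. Turning an ellipsoid into a ball, so that a symbol homogeneous of degree zero is simply averaged over directions, is a classical device in Eshelby's theory of elastic inclusions \cite{Es,Mu}; we need no result from that theory.

There is also a dyadic statement. Let $\mathcal D_n$ be the family of dyadic intervals of length $2^{-n}$. For a dyadic interval $I$ with left and right halves $I_-$ and $I_+$, put $h_I=|I|^{-1/2}(\chi_{I_+}-\chi_{I_-})$. The dyadic shift is defined by $\mathcal S_0h_{I_\pm}=\pm h_{I_\mp}$, and the double shift is $\bS=\mathcal S_0\otimes\mathcal S_0$.

\begin{theorem}[{\cite[Theorem 2]{ADPP}}]\label{T2}
For $n\geq1$ let $V^{\rm dy}_n$ be the union of the squares $I\times I$ with $I\in\mathcal D_n$, $I\subset[0,1)$. Then
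\[
\frac{\|\bS\chi_{V^{\rm dy}_n}-\chi_{V^{\rm dy}_n}\|}{\|\chi_{V^{\rm dy}_n}\|}\leq2\sqrt{2^{-n}} .
\]
\end{theorem}

It was observed in \cite{ADPP} that the continuous bound contains a logarithm and the dyadic one does not. With ellipses this difference disappears: both errors are of the order of the square root of the width. No other shape improves the order. Indeed, for $0<\varepsilon\leq1$ the ellipse $V_\varepsilon$ lies in $B$ and has area $\pi\varepsilon$, so Lemma~\ref{L1} and Theorem~\ref{T1} give
\[
\frac\varepsilon3\ \leq\ \inf\{\delta(V)^2:\ V\subset B,\ |V|=\pi\varepsilon\}\ \leq\ \frac{8\varepsilon}\pi .
\]

Theorem~\ref{T1} is proved in Section~\ref{sec:cont}. The other two sections are independent of it and of each other. Section~\ref{sec:dyad} treats the dyadic case. Section~\ref{sec:coda} shortens the proof of the theorem on line arrangements which \cite{ADPP} uses in its study of exactly invariant sets. We do not revisit the other results of that paper.

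\section{Continuous case}\label{sec:cont}

\begin{proof}[Proof of Lemma \ref{L1}]
For $|\xi|<\sqrt2$, the inequality $\cos t\geq1-t^2/2$ gives
\[
|\widehat{\chi_V}(\xi)|\geq\frac1{2\pi}\int_V\cos\langle x,\xi\rangle\,dx
\geq\frac\varepsilon2\Big(1-\frac{|\xi|^2}2\Big)>0 .
\]
The denominator in \eqref{planch} is $\pi\varepsilon$. In polar coordinates we thus obtain
\[
\delta(V)^2\geq\frac4{\pi\varepsilon}\cdot\frac{\varepsilon^2}4\cdot\pi\int_0^{\sqrt2}\Big(1-\frac{r^2}2\Big)^2r\,dr=\frac\varepsilon3 .\qedhere
\]
\end{proof}

We come to the main theorem, whose proof starts directly from \eqref{planch}.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $A$ be the symmetric matrix that fixes $(1,1)$ and multiplies $(1,-1)$ by $\varepsilon$. Then $V_\varepsilon=AB$, so $\widehat{\chi_{V_\varepsilon}}(\xi)=\varepsilon\,\widehat{\chi_B}(A\xi)$. Substituting $\eta=A\xi$ in both integrals of \eqref{planch}, we get
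\begin{equation}\label{sector}
\delta(V_\varepsilon)^2=4\,\frac{\int_{AQ_{1,3}}|\widehat{\chi_B}|^2}{\int_{\R^2}|\widehat{\chi_B}|^2}.
\end{equation}
Write points of the plane as $s(1,1)+t(1,-1)$. Then $Q_{1,3}=\{|t|<|s|\}$, so $AQ_{1,3}=\{|t|<\varepsilon|s|\}$ consists of two sectors, each of angle $2\arctan\varepsilon$. The function $\widehat{\chi_B}$ is radial because $\chi_B$ is. Hence the quotient of integrals in \eqref{sector} is the fraction of the full angle that these sectors occupy, and
\[
\delta(V_\varepsilon)^2=4\cdot\frac{4\arctan\varepsilon}{2\pi}=\frac8\pi\arctan\varepsilon .\qedhere
\]
\end{proof}

\begin{remark}[other shapes]
The disc is needed only for the exact value. For any set $U$ with $0<|U|<\infty$ and any invertible matrix $M$, the same substitution gives
\begin{equation}\label{general}
\delta(MU)^2=\frac4{|U|}\int_{M^TQ_{1,3}}|\widehat{\chi_U}|^2 .
\end{equation}
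For $M=A$ the regions of integration decrease to a null set as $\varepsilon\downarrow0$. Thus $\delta(AU)\to0$ for \emph{every} such $U$, by dominated convergence.
\end{remark}

\begin{remark}[the logarithm]
The strip $W_\varepsilon=\{|x_1-x_2|<\varepsilon,\ |x_2|<1\}$ of \cite{ADPP} is the image of $U=(-1,1)^2$ under $M(s,t)=(\varepsilon s+t,t)$. Here $M^TQ_{1,3}=\pm\{0<\eta_1<\varepsilon\eta_2\}$, so \eqref{general} again shows at once that $\delta(W_\varepsilon)\to0$. It also gives the rate. With $k(t)=t^{-2}\sin^2t$ we have $|\widehat{\chi_U}(\eta)|^2=4\pi^{-2}k(\eta_1)k(\eta_2)$ and $\int_0^uk\asymp\min(u,1)$. Therefore, as $\varepsilon\to0$,
\begin{align*}
\delta(W_\varepsilon)^2&=\frac8{\pi^2}\int_0^\infty k(t)\int_0^{\varepsilon t}k(s)\,ds\,dt\\
&\asymp\varepsilon\int_0^{1/\varepsilon}\frac{\sin^2t}t\,dt+\int_{1/\varepsilon}^\infty k(t)\,dt
\asymp\varepsilon|\log\varepsilon| .
\end{align*}
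So the estimate of \cite{ADPP} is sharp for the strip, and the logarithm can be removed only by changing the set.
\end{remark}

\section{Dyadic case}\label{sec:dyad}

The sets, and the observation that the shift exchanges siblings, are those of \cite{ADPP}. Viewing the indicator as the kernel of a projection makes the explicit Haar expansions unnecessary.

\begin{proof}[Proof of Theorem \ref{T2}]
We work in real $L^2(\R)$. The shift $\mathcal S_0$ permutes the Haar basis up to signs, so it is an orthogonal operator. For a finite-dimensional subspace $X$ with orthonormal basis $(e_j)$, put $K_X=\sum_je_j\otimes e_j$. This is the kernel of the orthogonal projection onto $X$, so it does not depend on the basis. Directly from the definition,
\[
\|K_X\|^2=\dim X,\qquad \bS K_X=K_{\mathcal S_0X},\qquad
\langle K_X,K_{X'}\rangle=\sum_{i,j}\langle e_i,e'_j\rangle^2\geq0 .
\]

Let $X$ be spanned by the $2^n$ orthonormal functions $2^{n/2}\chi_I$ with $I\in\mathcal D_n$, $I\subset[0,1)$. Then $K_X=2^n\chi_{V_n^{\rm dy}}$. The Haar basis gives an orthogonal decomposition $X=Y\oplus Z$, where $Y$ is spanned by the $h_I$ with $I\subsetneq[0,1)$, $|I|>2^{-n}$, and $Z$ by $\chi_{[0,1)}$ and $h_{[0,1)}$. The intervals defining $Y$ come in sibling pairs, so $\mathcal S_0Y=Y$. Since $K_X=K_Y+K_Z$, it follows that
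\[
\|\bS K_X-K_X\|^2=\|K_{\mathcal S_0Z}-K_Z\|^2\leq2\dim Z=4 .
\]
It remains to divide by $\|K_X\|^2=2^n$.
\end{proof}

\section{A combinatorial coda: arrangements of lines}\label{sec:coda}

A family $\mathcal A$ of distinct lines in the plane is \emph{locally finite} if only finitely many of them meet any given bounded set. A point is \emph{ordinary} if it lies on exactly two lines of $\mathcal A$. Parallel families and pencils of at least three lines have no ordinary points. Neither has the triangular arrangement $\mathcal A_\triangle$, which consists of the lines $x=m$, $y=m$ and $x+y=m$, $m\in\Z$. Its crossings are the points of $\Z^2$, each on exactly three lines, and its faces are triangles.

\begin{theorem}[{\cite[Section 6]{ADPP}}]\label{T3}
Let $\mathcal A$ be a locally finite family of lines without ordinary points. If its lines are neither all parallel nor all concurrent, then $\mathcal A$ is an affine image of $\mathcal A_\triangle$.
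\end{theorem}

The proof in \cite{ADPP} applies Euler's formula inside triangles, propagates a triangular face across the plane, and finishes with a sumset argument. We keep the last step and replace the first two by the following lemma. The descent that proves it is a known proof of the dual Sylvester--Gallai theorem; see Lenchner and Sengupta \cite[Proposition 5.1]{LS} for finite arrangements, and \cite[Section 3]{EPS} for a related argument with a smallest triangle.

\begin{lemma}\label{L2}
Let $\mathcal A$ be locally finite without ordinary points, let $\ell\in\mathcal A$, and let $P$ be a point not on $\ell$. At most two lines of $\mathcal A$ through $P$ meet $\ell$.
\end{lemma}

\begin{proof}
Call a triangle \emph{split} if its sides lie on lines of $\mathcal A$ and another line of $\mathcal A$ enters its interior through a corner. If three lines through $P$ met $\ell$, the middle one would split the triangle formed by $\ell$ and the outer two. So it suffices to show that no triangle is split.

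Suppose that $XYZ$ is split by a line through $X$, which meets the side $YZ$ at $D$. Since $D$ is not ordinary, a third line of $\mathcal A$ passes through it. One of its two rays from $D$ lies inside the angle $YDX$ or inside the angle $XDZ$. Hence one of the smaller triangles $XYD$, $XDZ$ is split. Repeating this, we obtain infinitely many distinct triangles in $XYZ$ with sides on lines of $\mathcal A$. This is impossible, because only finitely many of these lines meet $XYZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By hypothesis there is a point $P$ where two lines cross, and some line of $\mathcal A$ misses $P$. Let $\ell$ be any such line. At least three lines pass through $P$; at most two of them meet $\ell$, and at most one is parallel to $\ell$. So exactly three pass through $P$, and $\ell$ is parallel to one of them. Thus every line of $\mathcal A$ has one of three directions.

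Choose affine coordinates in which the three lines through $P$ are $x=0$, $y=0$ and $x+y=0$. Then $\mathcal A$ consists of the lines
\[
x=a\quad(a\in G_1),\qquad y=b\quad(b\in G_2),\qquad x+y=c\quad(c\in G_3),
\]
where each $G_j\subset\R$ contains $0$. Every crossing of two of these families lies on a line of the remaining one, that is,
\[
G_1+G_2\subset G_3,\qquad G_3-G_1\subset G_2,\qquad G_3-G_2\subset G_1 .
\]
Since $0\in G_1\cap G_2$, we get $G_1\cup G_2\subset G_3\subset G_1\cap G_2$. So all three sets equal one set $G$, and $G-G\subset G$. This subgroup of $\R$ is discrete by local finiteness, and it is nonzero because some line misses $P$. Hence $G=d\Z$ with $d>0$, and dividing both coordinates by $d$ takes $\mathcal A$ onto $\mathcal A_\triangle$.
\end{proof}

\end{document}
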